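\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\um}{\underline{m}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\E}{E}
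\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the CLT for spatial-sign covariance matrices]
{A short proof of the central limit theorem for spectral statistics of
high-dimensional spatial-sign covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhou proved a central limit theorem (CLT) for linear spectral statistics
of the spatial-sign covariance matrix (SSCM) of an elliptical sample whose
dimension $p$ and size $n$ satisfy $p/n\to c\in(0,\infty)$. This paper gives a
short proof of their theorem under the same assumptions. An approximate
integration by parts formula for spatial signs leads to one identity for the
resolvent, from which the limiting spectral distribution, the asymptotic
normality, and the limiting mean and covariance all follow. The proof needs no
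martingales, no tightness argument and no expansion of the moments of a spatial
sign, and it does not rely on a CLT for any other matrix model.
\end{abstract}

\maketitle

\section{Introduction}

An elliptical vector in $\RR^p$, centered at the origin, is a product
$\varrho\A\bu$ of a random radius $\varrho>0$, an invertible matrix $\A$ and a
direction $\bu$ that is uniform on the unit sphere. Its shape matrix is
$\T=\A\A'$, scaled so that $\tr\T=p$. Projecting $n$ independent observations
onto the sphere of radius $\sqrt p$ removes the radii, however heavy their
tails, and leaves the spatial signs $\y_1,\ldots,\y_n$. The matrix
$$
\B_n=\frac1n\sum_{j=1}^n\y_j\y_j'
$$
is the {\em spatial-sign covariance matrix} (SSCM), a standard tool of robust
multivariate analysis \citep{L99}. We write $F^{\B_n}$ for its {\em empirical
spectral distribution} (ESD), which puts mass $1/p$ at each eigenvalue, and call
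$\int f\,dF^{\B_n}$ a {\em linear spectral statistic} (LSS).

For $p/n\to c\in(0,\infty)$, Li and Zhou \cite{LZ17} showed that $F^{\B_n}$
tends to a generalized Mar\v{c}enko--Pastur law \citep{MP67,S95}, and their main
theorem is a central limit theorem (CLT) for LSS. They expand the moments of a
spatial sign to order $1/p$ and then go through the three stages of the method
of Bai and Silverstein \cite{BS04}: a martingale CLT for the resolvent,
tightness on a contour, and a separate computation of the bias. Later work treats
self-normalized samples from other populations \citep{YZC21,LWYZ22,CW25}, an
abstract class of models that lists the elliptical SSCM among its examples
\citep{YZ26}, and weighted spectral statistics of the SSCM \citep{WYH26}. These
results go beyond \cite{LZ17} in directions that we do not pursue. The proofs
known to us keep the scheme of \cite{BS04}.

The proof given here rests on two observations. First, $\y_j'\y_j$ is constant,
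so the matrix of a quadratic form in $\y_j$ can be shifted by a multiple of the
identity. After the right shift, the form differs from a Gaussian quadratic form
by a term of bounded variance. Gaussian integration by parts therefore carries
over to spatial signs, with exactly the centering that the theorem requires
(Lemma~\ref{sign}). Second, when this formula is applied to the resolvent, the
two resolvents that appear are adjacent inside a trace. Their product is again a
function of $\B_n$, and its limit is known from the first-order theory. Traces
in which two resolvents alternate with population matrices, whose analysis is a
large part of \cite{BS04,LZ17}, never occur.

The surrounding technique is borrowed. A differential equation for the
characteristic function was used for LSS by Lytova and Pastur \cite{LP09} and
Shcherbina \cite{Sh11}, and for sums of isotropic rank-one matrices by Gu\'edon,
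Lytova, Pajor and Pastur \cite{GLPP13}. Reading the mean and the variance from a
single perturbed equation goes back to Johansson \cite{J98}. From Haagerup and
Thorbj{\o}rnsen \cite{HT05} we take the use of integration by parts and the
Poincar\'e inequality to get bounds polynomial in $1/|\Im z|$, and the argument
for the stability estimate \eqref{stab}. The Helffer--Sj\"ostrand formula was
applied to sample covariance matrices in \cite{NY16,LSX21}. What we have not
found elsewhere is the formula \eqref{stein} and its use for the SSCM.

Section~\ref{sec:main} states the results of \cite{LZ17} that we reprove, and
Section~\ref{sec:proofs} contains the proofs. The last section lists the
classical facts that we quote and proves one deterministic lemma.

\section{Limit theorems for the eigenvalues of $\B_n$}\label{sec:main}

\subsection{The limit of the ESD}

The assumptions are those of \cite{LZ17}.

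\medskip
\noindent{\em Assumption} (a).\quad
$p=p(n)$ and $c_n=p/n\to c\in(0,\infty)$ as $n\to\infty$.

\medskip
\noindent{\em Assumption} (b).\quad
$\y_j=\sqrt p\,\A\bu_j/\|\A\bu_j\|$, where $\bu_1,\ldots,\bu_n$ are independent
and uniform on the unit sphere of $\RR^p$, and $\T=\A\A'$ has trace $p$.

\medskip
\noindent{\em Assumption} (c).\quad
The matrices $\Sigma=\E\y_1\y_1'$ are bounded in spectral norm, and their ESDs
$H_p$ have a weak limit $H$.

\medskip
Since $\tr\Sigma=p$, we have $\int t\,dH(t)=1$. Put $\gamma_2=\int t^2dH(t)$.
The Stieltjes transform of a measure $G$ is $\int(x-z)^{-1}dG(x)$. Let
$F=F^{c,H}$ be the generalized Mar\v{c}enko--Pastur law (Lemma~\ref{mp-facts}).
The Stieltjes transform $\um=\um(z)$ of $cF+(1-c)\delta_0$ satisfies
\begin{equation}\label{mp}
z=-\frac1{\um}+c\int\frac{t\,dH(t)}{1+t\um},\qquad z\in\CC\setminus\RR.
\end{equation}

\begin{theorem}[\cite{LZ17}, Theorem 2.1]\label{lsd}
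Under Assumptions (a)--(c), $F^{\B_n}\to F$ weakly, almost surely.
\end{theorem}

\subsection{The CLT for LSS}

Set $G_n=F^{\B_n}-F^{c_n,H_p}$ and
$$
\cI=\Big[\liminf_{p\to\infty}\lambda_{\min}^\Sigma\,
{\bf 1}_{(0,1)}(c)(1-\sqrt c)^2,\
\limsup_{p\to\infty}\lambda_{\max}^\Sigma\,(1+\sqrt c)^2\Big].
$$

\begin{theorem}[\cite{LZ17}, Theorem 2.2]\label{clt}
Under Assumptions (a)--(c), if $f_1,\ldots,f_k$ are analytic on an open interval
containing $\cI$, then $p\,(\int f_1dG_n,\ldots,\int f_kdG_n)$ converges in
distribution to a Gaussian vector $(X_{f_1},\ldots,X_{f_k})$. For
$f,g\in\{f_1,\ldots,f_k\}$,
\begin{align*}
\E X_f={}&-\frac1{2\pi\ii}\oint_{\mathcal C_1}f(z)
\int\frac{c(\um't)^2dH(t)}{\um(1+t\um)^3}\,dz\\
&-\frac c{\pi\ii}\oint_{\mathcal C_1}f(z)\,\um\,\um'
\bigg[\int\frac{(\gamma_2t-t^2)dH(t)}{1+t\um}\int\frac{t\,dH(t)}{(1+t\um)^2}\\
&\hspace{45mm}-\int\frac{t\,dH(t)}{1+t\um}\int\frac{t^2dH(t)}{(1+t\um)^2}\bigg]dz,\\
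\Cov(X_f,X_g)={}&-\frac1{2\pi^2}\oint_{\mathcal C_1}\oint_{\mathcal C_2}
\frac{f(z)g(w)\um'(z)\um'(w)}{(\um(z)-\um(w))^2}\,dw\,dz\\
&+2c\gamma_2\int xf'(x)dF(x)\int xg'(x)dF(x)\\
&-\frac1{\pi\ii}\oint_{\mathcal C_1}\frac{f(z)\um'(z)}{\um^2(z)}dz\int xg'(x)dF(x)\\
&-\frac1{\pi\ii}\oint_{\mathcal C_1}\frac{g(z)\um'(z)}{\um^2(z)}dz\int xf'(x)dF(x).
\end{align*}
Here $\mathcal C_1$ and $\mathcal C_2$ are disjoint, positively oriented, simple
closed contours around the support of $F$, on and inside which the test
functions are analytic.
\end{theorem}

In \cite{LZ17} the factor $\um\,\um'$ in the mean is printed in front of the
contour integral. It belongs under the integral, as in Lemma 4.3 of that paper.
The integrands are continued analytically across the real axis. With probability
tending to one, all eigenvalues lie where the $f_i$ are defined (Step~1 in
Section~\ref{sec:clt}), so it does not matter how the statistics are defined
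otherwise.

\section{Proofs}\label{sec:proofs}

\subsection{Three key lemmas}

Throughout, $n$ is large, $K$ is a constant that may change from line to line,
and $\|\cdot\|_q$ is the $L^q$ norm. A prime on a vector or matrix is the
transpose, without conjugation, and a scalar added to a matrix stands for that
multiple of $I$. Put
$$
\br_j=\y_j/\sqrt n,\qquad \br=\br_1,\qquad \bP=I-\br\br'/c_n,
$$
so that $\B_n=\sum_j\br_j\br_j'$ and $\|\br_j\|^2=c_n$. For a function of
$(\br_1,\ldots,\br_n)\in\RR^{pn}$, the gradient in $\br_j$ is $\nabla_j$, and
suprema are taken over the spheres $\|\br_j\|^2=c_n$. Taking
$\bu_j=\bg_j/\|\bg_j\|$ with independent $\bg_j\sim N(0,I_p)$, we may assume that
$$
\y_j=\bx_j/\sqrt{s_j},\qquad \bx_j=\A\bg_j\sim N(0,\T),\qquad s_j=\|\bx_j\|^2/p.
$$

\begin{lemma}\label{sign}
We have $\|\Sigma-\T\|\le Kn^{-1/2}$ and $\E\max_j|s_j^{-1}-1|\to0$. For a
complex $C^1$ function $h$ of $\br_1,\ldots,\br_n$,
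\begin{equation}\label{poincare}
\Var h:=\E|h-\E h|^2\le\frac Kn\sup\sum_j\|\nabla_jh\|^2.
\end{equation}
If $h$ depends on $\br$ only and $\C$ is a nonrandom complex matrix, then
\begin{equation}\label{stein}
\Big|\E h\,(n\br'\C\br-\tr\Sigma\C)
-\E(\nabla h)'\bP\Sigma\Big(\C-\frac{\tr\Sigma\C}p\Big)\br\Big|
\le\frac{K\|\C\|}{\sqrt n}\sup\|\nabla h\|.
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $j=1$ and let $\ba$ be a real unit vector. Since $\E s=1$, the
Cauchy--Schwarz inequality gives
$$
\tfrac2\pi\,\ba'\T\ba=(\E|\ba'\bx|)^2\le\E[(\ba'\bx)^2/s]=\ba'\Sigma\ba .
$$
So $\|\T\|\le K$. In the eigenbasis of $\T$ we have $s=\sum_i\pi_ig_i^2$, with
independent standard normal $g_i$ and weights $\pi_i\le K/p$ that sum to one. By
the arithmetic--geometric mean inequality and Jensen's inequality,
$\E s^{-8}\le\prod_i\E|g_i|^{-16\pi_i}\le(\E|g_1|^{-1/2})^{32}<\infty$.
Lemma~\ref{gauss}(i) now yields
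\begin{equation}\label{radius}
\|s^{-1}-1\|_4\le\|s^{-1}\|_8\|s-1\|_8\le Kn^{-1/2}.
\end{equation}
Hence $\E\max_j|s_j^{-1}-1|^4\le K/n$ and
$|\ba'(\Sigma-\T)\ba|=|\E(s^{-1}-1)(\ba'\bx)^2|\le Kn^{-1/2}$.

The Jacobian matrix of $\bx\mapsto\br$ is $(ns)^{-1/2}\bP$, and $\bP$ is an
orthogonal projection. As $\E\max_js_j^{-1}\le K$, the Gaussian Poincar\'e
inequality gives \eqref{poincare}.

For \eqref{stein}, let $\C_0=\C-p^{-1}\tr\T\C$, so that $\tr\T\C_0=0$. Because
$\y'\y=p$ is constant,
$$
\E h\,(\y'\C\y-\tr\Sigma\C)=\E(h-\E h)\,\y'\C_0\y
=\E h\,\bx'\C_0\bx+\E(h-\E h)(s^{-1}-1)\,\bx'\C_0\bx .
$$
We have $\|\bx'\C_0\bx\|_4\le K\sqrt n\|\C\|$ by Lemma~\ref{gauss}(i). With
\eqref{poincare}, \eqref{radius} and H\"older's inequality, this bounds the last
term by the right side of \eqref{stein}. Gaussian integration by parts gives
$$
\E h\,\bx'\C_0\bx=\E(ns)^{-1/2}(\nabla h)'\bP\T\C_0\bx=\E(\nabla h)'\bP\T\C_0\br .
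$$
Replacing $\T$ by $\Sigma$, here and in $\C_0$, costs another error of the same
size.
\end{proof}

For nonreal $z$, let $\R=\R(z)=(\B_n-z)^{-1}$. Let $m_n$ and $m_0$ be the
Stieltjes transforms of $F^{\B_n}$ and $F^{c_n,H_p}$. Put
$\um_n=c_nm_n-(1-c_n)/z$, define $\um_0$ from $m_0$ in the same way, and set
$$
M_n(z)=p(m_n-m_0)=n(\um_n-\um_0).
$$
In the next two lemmas $z$ ranges over a bounded set and $v=|\Im z|>0$. We write
$O(\epsilon)$ for a quantity of modulus at most $Kv^{-L}\epsilon$, where $L$ is
an absolute constant and $K$ does not depend on $n$, $z$ or the matrix $\D$. For
example, $\|\R\|\le1/v$ and $\R\B_n=I+z\R$ have norm $O(1)$.

\begin{lemma}\label{master}
Let $\psi$ be a symmetric $C^1$ function of $\br_1,\ldots,\br_n$ with
$|\psi|\le1$ and $\sup\|\nabla_1\psi\|\le K$. For a nonrandom complex matrix
$\D$, put
$$
W(\D)=\tr\D+z\tr(I+\um_n\Sigma)\D\R,\qquad
\tau=(1-\br'\R\br)\,p^{-1}\tr\Sigma\D\R .
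$$
Then
\begin{equation}\label{loop}
\E\psi W(\D)=\E(\nabla_1\psi-2\psi\R\br)'\bP\Sigma(\D\R-\tau)\br
+\E\psi\,\br'\R\Sigma\D\R\br+O(n^{-1/2}\|\D\|).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_j=1-\br_j'\R\br_j=O(1)$, $\beta=\beta_1$ and
$\R_1=(\B_n-\br\br'-z)^{-1}$. The Sherman--Morrison formula gives
$$
\beta=\frac1{1+\br'\R_1\br},\qquad \beta\R_1\br=\R\br,\qquad
\beta(\R_1-\R)=\R\br\br'\R,\qquad \nabla_1\beta=-2\beta\R\br .
$$
From $\R\B_n=I+z\R$ we get $\sum_j\beta_j=-nz\um_n$ and
$\tr\D+z\tr\D\R=\sum_j\br_j'\D\R\br_j$. By symmetry, therefore,
\begin{align*}
\E\psi W(\D)&=\E\psi\,(n\br'\D\R\br-\beta\tr\Sigma\D\R)\\
&=\E\psi\beta\,(n\br'\D\R_1\br-\tr\Sigma\D\R_1)+\E\psi\,\br'\R\Sigma\D\R\br .
\end{align*}
Apply \eqref{stein} conditionally on $\br_2,\ldots,\br_n$, with $\C=\D\R_1$ and
$h=\psi\beta$. Here $\nabla h=\beta(\nabla_1\psi-2\psi\R\br)$ has norm $O(1)$.
Since $\beta\R_1\br=\R\br$ and
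$\beta p^{-1}\tr\Sigma\D\R_1=\tau+O(\|\D\|/n)$, the result is \eqref{loop}.
\end{proof}

\begin{lemma}\label{first}
For nonrandom $\D$,
\begin{equation}\label{equiv}
\big\|\tr\D\R+\tr\D(z+z\um_0\Sigma)^{-1}\big\|_2=O(\|\D\|).
\end{equation}
Moreover, $\|M_n(z)\|_2=O(1)$, $\Var(\br'\R\br)=O(1/n)$ and $\um_0(z)\to\um(z)$.
\end{lemma}

\begin{proof}
By conjugation we may take $\Im z>0$. We have
$$
\nabla_j\tr\D\R=-\R(\D+\D')\R\br_j,\qquad
\nabla_j(\br'\R\br)=2(\delta_{j1}-\br_j'\R\br)\R\br,
$$
and $\sum_j|\br_j'\R\br|^2=\br'\R^*\B_n\R\br=O(1)$. So \eqref{poincare} gives
$\Var(\tr\D\R)=O(\|\D\|^2)$ and $\Var(\br'\R\br)=O(1/n)$.

Let $\zeta(\xi)=-1/\xi+c_n\int t(1+t\xi)^{-1}dH_p(t)$. We claim that
\begin{equation}\label{stab}
|\xi-\um_0(z)|\le4v^{-2}|\zeta(\xi)-z|\qquad\text{if }\Im\xi>0,\ |\xi|\le1/v .
\end{equation}
If $|\zeta(\xi)-z|>v/2$, this holds because the left side is at most $2/v$.
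Otherwise $\Im\zeta(\xi)\ge v/2$, so $\xi=\um_0(\zeta(\xi))$ by the uniqueness
in Lemma~\ref{mp-facts}, and \eqref{stab} follows from the bound
$|\um_0'|\le4/v^2$ on $\{\Im\ge v/2\}$. The choice $\xi=\um(z)$ shows that
$\um_0(z)\to\um(z)$.

Now take $\xi=\E\um_n(z)$. This is the Stieltjes transform of the expected ESD
of $(\br_i'\br_j)_{i,j\le n}$, a probability measure on $[0,\infty)$ with mean
$c_n$. Hence $\Im(z\xi)\ge0$, and $\Im\xi\ge v/(c_n+|z|)^2$ by Jensen's
inequality. In particular $\|(z+z\xi\Sigma)^{-1}\|\le1/v$, and the same holds
with $\um_0$ in place of $\xi$.

With $\psi=1$, \eqref{loop} gives $\E W(\D)=O(\|\D\|)$. By the variance bound,
we may replace $\um_n$ by $\xi$ in this estimate. Substituting
$(z+z\xi\Sigma)^{-1}\D$ for $\D$ then gives
\begin{equation}\label{equiv0}
\E\tr\D\R+\tr\D(z+z\xi\Sigma)^{-1}=O(\|\D\|).
\end{equation}
For $\D=I$ the left side equals $n\xi(z-\zeta(\xi))/z$. Thus
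$\zeta(\xi)-z=O(1/n)$, and $\xi-\um_0=O(1/n)$ by \eqref{stab}. So $\um_0$ may
replace $\xi$ in \eqref{equiv0}, and the variance bound gives \eqref{equiv}.
Finally, the equation $\zeta(\um_0)=z$ can be rewritten as
\begin{equation}\label{m0}
pm_0=-\tr(z+z\um_0\Sigma)^{-1},
\end{equation}
so the bound on $M_n$ is the case $\D=I$ of \eqref{equiv}.
\end{proof}

\subsection{Proof of Theorem \ref{lsd}}

Fix a nonreal $z$. By Lemma~\ref{first}, $\E|m_n(z)-m_0(z)|^2\le K/n^2$ and
$m_0(z)$ tends to the Stieltjes transform of $F$. The Borel--Cantelli lemma,
applied on a countable dense set of points $z$, completes the proof. \qed

\subsection{Proof of Theorem \ref{clt}}\label{sec:clt}

The formula for the mean is linear, and the formula for the covariance is
bilinear and symmetric. By the Cram\'er--Wold device, it is enough to treat one
real-valued $f$.

The limit will be expressed through $\omega=-1/\um$ and the functions
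\begin{gather*}
J_\ell(z)=c\int\frac{t^\ell\um(z)\,dH(t)}{1+t\um(z)}\quad(\ell=1,2),\qquad
\Lambda_1(z,w)=\frac{\omega'(z)}{\omega(z)-\omega(w)}-\frac1{z-w},\\
\Lambda_2(z,w)=\frac1c\big[\gamma_2J_1'(z)J_1(w)-J_2'(z)J_1(w)-J_1'(z)J_2(w)\big],\\
\mu(z)=\Lambda_1(z,z)+2\Lambda_2(z,z),\qquad
\sigma(z,w)=2\partial_w(\Lambda_1+\Lambda_2)(z,w).
\end{gather*}
By Lemma~\ref{kernel}, they are analytic in each variable off the support of
$F$, which lies in $\cI$.

\medskip
\textit{Step 1: Reduction to the resolvent.}
Extend $f$ analytically to a bounded rectangle $U\times(-\delta,\delta)$, where
$U$ is an open interval containing $\cI$. Choose real cutoff functions
$\chi\in C_c^\infty(U)$ and $\rho\in C_c^\infty(-\delta,\delta)$, equal to one
near $\cI$ and near $0$ respectively. Let $N=L+2$, where $L\ge0$ is the integer
exponent in the bound for $\|M_n(z)\|_2$, and define
$$
\tilde\chi(x+\ii y)=\rho(y)\sum_{l=0}^N\chi^{(l)}(x)\frac{(\ii y)^l}{l!},\qquad
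\cL[\phi]=\frac1\pi\int_\CC f(z)\phi(z)\,\bar\partial\tilde\chi(z)\,dx\,dy,
$$
with $z=x+\ii y$ and $\bar\partial=(\partial_x+\ii\partial_y)/2$. Then
$|\bar\partial\tilde\chi(z)|\le K|\Im z|^N$, and $\tilde\chi=1$ on a complex
neighborhood of $\cI$. The Cauchy--Pompeiu formula for $f\tilde\chi$ gives
$\cL[(\lambda-\cdot)^{-1}]=f(\lambda)\chi(\lambda)$ for real $\lambda$; this is
the Helffer--Sj\"ostrand formula. If $\phi$ is analytic off the support of $F$,
then the theorems of Green and Cauchy give
\begin{equation}\label{green}
\cL[\phi]=-\frac1{2\pi\ii}\oint_{\mathcal C_1}f(z)\phi(z)\,dz .
\end{equation}

Define the real random variable
$$
X_n=p\int f\chi\,dG_n=\cL[M_n].
$$
Lemma~\ref{first} gives $\E|X_n|\le K$. As a quadratic form, $\B_n$ lies between
$\min_js_j^{-1}$ and $\max_js_j^{-1}$ times $\A(n^{-1}\sum_j\bg_j\bg_j')\A'$. By
Lemmas~\ref{sign} and~\ref{gauss}(iii), its spectrum therefore lies in
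$\{\chi=1\}$ with probability tending to one. The support of $F^{c_n,H_p}$ lies
there for large $n$ by Lemma~\ref{mp-facts}. So it suffices to prove the CLT for
$X_n$.

\medskip
\textit{Step 2: Evaluation of the identity \eqref{loop}.}
Fix $\theta\in\RR$ and a nonreal $z$, and let $\psi=e^{\ii\theta X_n}$ and
$\varphi_n(\theta)=\E\psi$. We show that
\begin{equation}\label{key}
\E\psi M_n(z)=\varphi_n(\theta)\big(\mu(z)+\ii\theta\cL[\sigma(z,\cdot)]\big)+o(1).
\end{equation}
The gradient $\nabla_1\psi=-2\ii\theta\psi\,\cL[\partial_w\R(w)]\br$ is bounded,
since $N\ge2$. We may thus apply Lemma~\ref{master}, and we do so with
$\D=(I+\um_0(z)\Sigma)^{-1}$, whose norm is at most $|z|/|\Im z|$. Note that
$\br'\R(w)\bP=\br'(\R(w)-\alpha)$ with $\alpha=\br'\R(w)\br/c_n$. Put
\begin{align*}
\Phi_n(w)&=\E\psi\,\br'(\R(w)-\alpha)\Sigma(\D\R(z)-\tau)\br,\\
\Psi_n(w)&=\E\psi\,\br'\R(w)\Sigma\D\R(z)\br .
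\end{align*}
By \eqref{m0}, $W(\D)=M_n(z)\,(z+zn^{-1}\tr\Sigma\D\R(z))$. So \eqref{loop} reads
\begin{equation}\label{loop2}
\E\psi M_n(z)\Big(z+\frac zn\tr\Sigma\D\R(z)\Big)
=-2\ii\theta\cL[\Phi_n']-2\Phi_n(z)+\Psi_n(z)+o(1).
\end{equation}

Let $w\ne z$ be nonreal. If $d_n$ converges uniformly on $[0,\sup_p\|\Sigma\|]$
to a continuous function $d$, then \eqref{equiv} gives, in $L^2$,
\begin{align*}
\frac wn\tr d_n(\Sigma)\R(w)&\to-c\int\frac{d(t)\,dH(t)}{1+t\um(w)},\\
\frac1n\tr d_n(\Sigma)\R(w)\B_n&\to c\int\frac{d(t)\,t\um(w)\,dH(t)}{1+t\um(w)},
\end{align*}
and likewise at $z$. Write $q=\um(z)/\um'(z)$, which is finite and nonzero by
\eqref{mp}, and recall from Lemma~\ref{kernel} that $J_1=1+z\um$. We obtain the
following limits in $L^2$:
\begin{gather*}
z+\frac zn\tr\Sigma\D\R(z)\to z-\frac{J_1'(z)}{\um'(z)}=-q,\qquad
\alpha\to\frac{J_1(w)}c,\qquad \tau\to\frac{qJ_1'(z)}c,\\
\frac1n\tr\Sigma\D\R(z)\B_n\to qJ_2'(z),\qquad
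\frac1n\tr\Sigma\R(w)\B_n\to J_2(w),\qquad
\frac1n\tr\Sigma\B_n\to c\gamma_2,\\
\frac1n\tr\Sigma\D\R(z)\R(w)\B_n\to q\Lambda_1(z,w).
\end{gather*}
For $\alpha$ and $\tau$ we used that $\br'\R\br$ has mean $n^{-1}\E\tr\R\B_n$
and variance $O(1/n)$. The limit $c\gamma_2$ is the law of large numbers for the
bounded variables $\br_j'\Sigma\br_j$. The last line follows from
$\R(z)\R(w)=(\R(z)-\R(w))/(z-w)$ and \eqref{Lambda}.

In $\Phi_n(w)$ we may replace the bounded variables $\alpha$ and $\tau$ by their
limits, at the cost of $o(1)$. Both $\Phi_n$ and $\Psi_n$ then have the form
$\E\psi\,\br'\mathbf Q\br$, with $\mathbf Q$ symmetric in $\br_1,\ldots,\br_n$ as
a function, and this equals $n^{-1}\E\psi\tr\mathbf Q\B_n$. Multiplying out and
inserting the limits above, we find
$$
\Phi_n(w)-q\varphi_n(\theta)(\Lambda_1+\Lambda_2)(z,w)\to0,\qquad
\Psi_n(w)-q\varphi_n(\theta)\Lambda_1(z,w)\to0 .
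$$
These differences are analytic and locally uniformly bounded in
$w\in\CC\setminus\RR$. By Vitali's theorem, they and their derivatives tend to
zero at every nonreal $w$, including $w=z$. Since
$|\Phi_n'(w)|\le K|\Im w|^{-2}$, dominated convergence applies under $\cL$. The
right side of \eqref{loop2} is therefore
$$
-q\varphi_n(\theta)\big(\ii\theta\cL[\sigma(z,\cdot)]+\mu(z)\big)+o(1).
$$
The left side is $-q\E\psi M_n(z)+o(1)$, because $\|M_n(z)\|_2$ is bounded. This
proves \eqref{key}.

\medskip
\textit{Step 3: The limiting distribution.}
Let $\mu_f=\cL[\mu]$, and let $\sigma_f$ be the result of applying $\cL$ to
$\sigma$ in both variables. As $|\E\psi M_n(z)|\le K|\Im z|^{-L}$, dominated
convergence and \eqref{key} give
$$
\varphi_n'(\theta)=\ii\cL[\E\psi M_n]=(\ii\mu_f-\theta\sigma_f)\varphi_n(\theta)+o(1)
$$
for each $\theta$. Also $|\varphi_n'|\le\E|X_n|\le K$. So the derivative of
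$\varphi_n(\theta)\exp(-\ii\theta\mu_f+\theta^2\sigma_f/2)$ tends to zero,
boundedly on compact sets. Hence
$\varphi_n(\theta)\to\exp(\ii\theta\mu_f-\theta^2\sigma_f/2)$, and $X_n$
converges in distribution to $N(\mu_f,\sigma_f)$ by L\'evy's theorem.

It remains to compare with the stated formulae. By \eqref{Lambda} and the
definition of $J_\ell$,
$$
\mu=\int\frac{c(\um't)^2dH(t)}{\um(1+t\um)^3}
+\frac2c\big[(\gamma_2J_1-J_2)J_1'-J_1J_2'\big],\qquad
J_\ell'=c\um'\int\frac{t^\ell dH(t)}{(1+t\um)^2}.
$$
With \eqref{green}, this is the formula for $\E X_f$. Next,
\begin{align*}
\sigma(z,w)={}&\frac{2\um'(z)\um'(w)}{(\um(z)-\um(w))^2}-\frac2{(z-w)^2}\\
&+\frac2c\big[\gamma_2J_1'(z)J_1'(w)-J_2'(z)J_1'(w)-J_1'(z)J_2'(w)\big].
\end{align*}
Use \eqref{green} with $\mathcal C_1$ for $z$ and $\mathcal C_2$ for $w$. The
term $(z-w)^{-2}$ integrates to zero over the inner contour, and \eqref{J} gives
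$$
\cL[J_1']=-c\int xf'(x)dF(x),\qquad
\cL[J_2']=-\frac1{2\pi\ii}\oint_{\mathcal C_1}\frac{f(z)\um'(z)}{\um^2(z)}dz .
$$
Thus $\sigma_f$ is the stated value of $\Cov(X_f,X_f)$. \qed

\section{Appendix}

The first two lemmas are classical, and they are the only results on Gaussian
vectors or random matrices that we quote.

\begin{lemma}\label{gauss}
Let $\bx\sim N(0,\T)$ in $\RR^p$ and let $\C$ be a nonrandom complex matrix.
\begin{itemize}
\item[(i)] {\rm(\cite{BSbook}, Lemma B.26)} For $q\ge2$,
$\|\bx'\C\bx-\tr\T\C\|_q\le K_q\sqrt p\,\|\T\|\|\C\|$.
\item[(ii)] {\rm(\cite{Bo98}, Chapter 5)} If $h$ and its weak gradient are square
integrable for the law of $\bx$, then
$$
\Var h\le\|\T\|\E\|\nabla h\|^2,\qquad
\E h\,(\bx'\C\bx-\tr\T\C)=\E(\nabla h)'\T\C\bx .
$$
\item[(iii)] {\rm(\cite{G80,S85})} If $\bg_j\sim N(0,I_p)$ are independent and
$p/n\to c\in(0,\infty)$, the largest eigenvalue of
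$n^{-1}\sum_{j\le n}\bg_j\bg_j'$ tends to $(1+\sqrt c)^2$ in probability. If
$c<1$, the smallest tends to $(1-\sqrt c)^2$.
\end{itemize}
\end{lemma}

Part (ii) is applied to $\bx_1$ and to the joint vector $(\bx_1,\ldots,\bx_n)$.
The functions involved are bounded, are $C^1$ where all $\bx_j\ne0$, and have
gradients bounded by a multiple of $\max_j\|\bx_j\|^{-1}$. They meet its
hypothesis for $p\ge3$.

\begin{lemma}[\cite{MP67,SB95,S95}]\label{mp-facts}
Let $c>0$ and let $H\ne\delta_0$ be a probability measure on
$[a,b]\subset[0,\infty)$. There is a probability measure $F^{c,H}$ such that
$cF^{c,H}+(1-c)\delta_0$ is a probability measure on $[0,\infty)$ whose Stieltjes
transform at each $z$ with $\Im z>0$ is the only solution $\um$ of \eqref{mp}
with $\Im\um>0$. It is the limit of the ESDs of Gaussian sample covariance
matrices with $p/n\to c$ whose population ESDs tend to $H$. In particular, by
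Lemma~\ref{gauss}(iii), its support lies in
$[a{\bf 1}_{(0,1)}(c)(1-\sqrt c)^2,\ b(1+\sqrt c)^2]$.
\end{lemma}

\begin{lemma}\label{kernel}
The functions $\omega$, $J_1$, $J_2$, $\Lambda_1$ and $\Lambda_2$ of
Section~\ref{sec:clt} extend analytically, in each variable, to the complement
$\Omega$ of the support of $F$. Moreover,
\begin{equation}\label{J}
J_1(z)=1+z\um(z)=c\int\frac{x\,dF(x)}{x-z},\qquad J_2(z)=c-z+\omega(z),
\end{equation}
and for nonreal $z$ and $w$, with the difference quotient read as $\um'(z)$ when
$w=z$,
\begin{equation}\label{Lambda}
\Lambda_1(z,w)=\frac{\um'(z)}{\um(z)}\cdot\frac{\um(z)-\um(w)}{z-w}
\int\frac{c\,t^2dH(t)}{(1+t\um(z))^2(1+t\um(w))}.
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{J} follow from \eqref{mp} and $\int t\,dH(t)=1$. The
function $\um$ is meromorphic on $\Omega$. It has no zero there, because
\eqref{mp} forces $|z|\to\infty$ when $\um(z)\to0$. So $\omega$ is analytic on
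$\Omega$, and it is real on $\Omega\cap\RR$. By \eqref{mp}, $\omega$ takes each
nonreal value at most once, and the open mapping theorem then shows that it is
injective. Hence $(\omega(z)-\omega(w))/(z-w)$ is analytic and has no zero on
$\Omega\times\Omega$. Its logarithmic derivative in $z$ is $\Lambda_1$. This
proves the first assertion. Subtracting \eqref{mp} at $w$ from \eqref{mp} at $z$
gives
$$
\int\frac{c\,t^2\um(z)\um(w)\,dH(t)}{(1+t\um(z))(1+t\um(w))}
=1-\frac{z-w}{\omega(z)-\omega(w)},
$$
and differentiation in $z$ yields \eqref{Lambda}.
\end{proof}

\end{document}
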